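# Exact Domain-Wall Statistics for the Totally Asymmetric Exclusion Process on a Lattice with a Junction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the totally asymmetric simple exclusion process on two open chains that merge into a third, on the line where its low-density and high-density phases coexist. We prove that the domain walls converge to a reflected Brownian motion on a square with a segment attached, and we find its stationary distribution in closed form. The answer contains one transport coefficient of the junction, which is determined in the limit of small entrance rate. The linear density profiles predicted by domain-wall theory turn out to be incorrect. In the incoming chains the profile is strictly convex, and its slope diverges logarithmically at the junction. In the outgoing chain it is linear, with a larger slope than predicted.

## 1. Introduction

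The totally asymmetric simple exclusion process (TASEP) is a basic model of one-dimensional transport, used for ribosomes, motor proteins and road traffic. On a single open chain it is exactly solvable [1] and has low-density, high-density and maximal-current phases. On the boundary between the first two, a domain wall wanders through the system and the mean density is linear [2]. The uniform distribution of this wall is known rigorously and in great detail [3, 4].

Much less is known when chains meet. After the study of a double-chain section by Brankov, Pesheva and Bunzarova [5], Pronina and Kolomeisky [6] considered two chains merging into one and obtained the phase diagram in a mean-field approximation. For the coexistence line they proposed a modified domain-wall theory in which the walls of the two incoming chains move together. It gives linear profiles in all three chains. Their simulations showed small deviations from linearity in the incoming chains, and they named cross-correlations as one possible cause.

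Later work extended the domain-wall argument to synchronous updates [7] and refined the mean-field description of the junction [8]. Zhang, Krapivsky and Redner [9] revisited the model hydrodynamically and stated that the distribution of the wall on the coexistence line is unknown.

In this paper we determine that distribution, together with the motion of the walls, starting from the microscopic dynamics. The two incoming walls do not move together, and this changes the profile in every chain at leading order.

Several ingredients come from earlier work. The reflection rule that emerges at the junction is that of generalized processor sharing in queueing theory [10]. Conformal maps were used for stationary reflected Brownian motion in polygons by Harrison, Landau and Shepp [11]. We give a direct derivation, because our state space also contains a segment. We also use second-class particles [12], Seppäläinen's variational coupling [13] and standard martingale approximations.

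Section 2 introduces the model, states the results and proves them. Section 3 derives the density profiles and compares them with domain-wall theory. Section 4 gives the summary and conclusions.

## 2. Theoretical description

### 2.1. Model and main results

There are three chains of $L$ sites. Particles enter chains 1 and 2 at rate $\alpha$, hop forward at rate 1, and leave chain 3 at rate $\beta$. From the last site of chain 1 or 2 they hop at rate 1 to the first site of chain 3. A move is made only if its target is empty. We write $\eta$ for the stationary process, and the index $i$ always takes the values 1 and 2.

Let $f(\rho)=\rho(1-\rho)$. The coexistence line of [6] is
$$f(\beta)=2f(\alpha),\qquad 0<\alpha<\beta<\tfrac12 .$$
Put $j=f(\alpha)$, $J=2j<\frac14$, $a=1-2\alpha$ and $b=1-2\beta$. If $M_k$ is the number of particles in chain $k$, define the excess masses
$$q_i^L(t)=\frac{M_i(tL^2)}{L}-\alpha,\qquad q_3^L(t)=\frac{M_3(tL^2)}{L}-\beta .$$
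Their limiting range is a square with a segment attached at one corner:
$$\mathcal S=\{q\in[0,a]^2\times[0,b]:\ q_3=b\ \text{ or }\ q_1=q_2=0\}.$$

**Theorem 1.** *There is a constant $\sigma=\sigma(\alpha)$, with $\sigma^2/J\to1$ as $\alpha\to0$, such that the following holds for every $T$ as $L\to\infty$.*

*(a) In probability, uniformly in $t\le T$ and $x\in[0,1]$, the distance from $q^L(t)$ to $\mathcal S$ tends to zero, and the number of particles in the first $xL$ sites, divided by $L$, is*
$$\alpha x+\big(q_i^L-a(1-x)\big)^++o(1)\ \text{ in chain } i,\qquad \beta x+\big(q_3^L-b(1-x)\big)^++o(1)\ \text{ in chain } 3 .$$

*(b) The process $q^L$ converges in law, uniformly on $[0,T]$, to the unique stationary $\mathcal S$-valued solution of*
$$q_i(t)=q_i(0)+X_i(t)-E_i(t)-K_i(t),\qquad q_3(t)=q_3(0)+K_1(t)+K_2(t)+Y(t). \tag{1}$$
*Here $X_1\pm X_2$ are independent Brownian motions with variance rates*
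$$v_+^2=J(a+b),\qquad v_-^2=Ja+\sigma^2 .$$
*The processes $E_i,K_i,Y$ are continuous, adapted and start at zero. Each $E_i$ is nondecreasing and grows only when $q_i=a$. The process $Y$ is nondecreasing and grows only when $q_3=0$. Each $K_i$ is nondecreasing on every interval on which $q_i>0$.*

Thus each chain contains one wall, at $1-q_i/a$ or $1-q_3/b$. The terms $E_i$ and $Y$ are the current lost at a jammed entrance and at a starved exit. The terms $K_i$ describe how a jammed chain takes over junction capacity that the other chain leaves unused.

To state the stationary law, put
$$\theta=\arctan\frac{v_+}{v_-},\qquad \lambda=\frac{2\theta}{\pi},\qquad \chi=\frac{\sin\pi\lambda}{\pi}\int_0^{1/2}\frac{r^{-\lambda}}{1-r}\,dr,\qquad m=\frac1{b+a(1+\chi)} . \tag{2}$$
For $\operatorname{Re}w>0$, with principal branches, let
$$z(w)=\kappa\int_0^w s^{\lambda-1}(1+s^2)^{-\lambda}ds,\qquad \kappa=\frac{2a}{B(\lambda/2,\,1-\lambda)},\qquad \Phi(w)=w^{-\lambda}(1+w^2)^{(3\lambda-1)/2}.$$
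The Schwarz–Christoffel map $z(w)$ takes the right half-plane onto the interior of the rhombus $\{q_1e^{\mathrm i\theta}+q_2e^{-\mathrm i\theta}:0\le q_1,q_2\le a\}$.

**Theorem 2.** *The limiting stationary law has density $m$ with respect to $dq_3$ on the segment of $\mathcal S$. On the square it has density*
$$p(q_1,q_2)=\frac{2m\sin\theta}{\pi\kappa}\operatorname{Re}\Phi(w),\qquad\text{where } z(w)=q_1e^{\mathrm i\theta}+q_2e^{-\mathrm i\theta}. \tag{3}$$

### 2.2. The coexisting phases and their currents

Give each bond, including the boundary bonds, a rate-one Poisson clock whose rings carry independent uniform marks. A boundary of rate $r$ uses the rings with marks below $r$. All systems below are run with these clocks. For each finite system, some finite sequence of rings sends all configurations to the same one. The system therefore has a unique trajectory defined for all real times, and this trajectory is stationary.

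We use three standard properties of this coupling [12].

- It preserves the order of configurations.
- Influence travels at bounded speed, except with exponentially small probability.
- If two copies of a system differ initially at $n$ sites, their integrated currents across any bond differ by at most $n$. To see this, change one site at a time and follow the resulting second-class particle.

Along a path, let bond $x$ join sites $x$ and $x+1$. The *height* $h(x,t)$ increases by one at each jump across bond $x$, and $h(x-1,t)-h(x,t)$ is the occupation of site $x$. A ring at an interior bond acts by
$$h(x)\leftarrow\min\{h(x-1),\,h(x+1)+1\}. \tag{4}$$
This rule is monotone and commutes with taking minima and adding integers. In particular, an inequality between heights that holds on the bottom and sides of a space-time rectangle holds throughout it.

The *Bernoulli chain* $\xi^\gamma$ has entrance rate $\gamma$ and exit rate $1-\gamma$. Its stationary law is the product measure of density $\gamma$. Denote its height by $h^\gamma$.

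**Lemma 1.** *If $|x-y|+|t-s|\le r$, then, uniformly in the length of the chain,*
$$\mathbb P\big(|h^\gamma(x,t)-h^\gamma(y,s)-f(\gamma)(t-s)+\gamma(x-y)|>\varepsilon r\big)\le C_\varepsilon e^{-c_\varepsilon r}.$$

*Proof.* Spatial increments are binomial, so it suffices to treat time increments. Let $N(t)$ be the entrance current. Then $N(t)-\gamma\int_0^t(1-\xi^\gamma_1)\,ds$ is a martingale. In reversed time, particles leave site 1 at rate $1-\gamma$, so $N(t)-(1-\gamma)\int_0^t\xi_1^\gamma\,ds$ is the terminal value of a reversed martingale. Adding these with weights $1-\gamma$ and $\gamma$ gives $N(t)-f(\gamma)t$, and Bernstein's inequality applies.

For $x\le10r$, the current at bond $x$ differs from $N$ by the change in the number of particles in the first $x$ sites. For larger $x$, use bounded speed to compare with a Bernoulli chain that begins $10r$ sites to the left of $x$. ∎

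A *free-flow system* has entrance rate $\gamma<\frac12$ and a trunk of $n$ sites. The trunk either ends in an exit with rate in $[1-\gamma,1]$, or splits into two equal branches with exit rate 1. On each path from the entrance to an exit, such a system lies below the Bernoulli chain $\xi^\gamma$ of that path.

Below, $R$ denotes random variables with $\mathbb P(R>r)\le Ce^{-cr}$. The constants depend only on an upper bound $\gamma_0<\frac12$ for $\gamma$.

**Lemma 2.** *(a) Start two copies of a free-flow system at time 0 below the Bernoulli chains. If there are no branches, their entrance currents differ by at most $R$ at all later times. If there are branches, and the copies agree on the trunk except in its last $k$ sites, their currents into each branch differ by at most $k+R$.*

*(b) At time 0 the stationary system agrees with $\xi^\gamma$ on the trunk, except in its last $R$ sites. The same holds for a copy started empty at time $-s$, where $s\ge Cn$, outside an event of probability at most $Ce^{-cs}$.*

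*Proof.* Fix $\gamma_0<\gamma_1<\frac12$, and on a given path put $H=h^{\gamma_1}-h^{\gamma_0}$. Since $\xi^{\gamma_0}\le\xi^{\gamma_1}$, the function $H$ is nonincreasing in $x$. By Lemma 1 it has positive drift in $t$ and negative drift in $x$.

For an integer $\nu$, let $Z_\nu(t)$ be the least $x$ with $H(x,t)\le\nu$, placed beyond the exit if there is none. It moves by unit steps. Whenever it is on a site, that site is empty in $\xi^{\gamma_0}$, and hence in all the configurations considered. No particle of these configurations can therefore jump from $Z_\nu$ to $Z_\nu+1$. Two of them that agree up to $Z_\nu$, and obey the same rules there, continue to agree up to $Z_\nu$. When there are branches, we keep such a barrier in the trunk, or one in each branch.

For (a), let $x_0$ be the entrance bond or the bond into a branch, and take $\nu=\inf_{t\ge0}H(x_0,t)-1$. The barrier stays beyond $x_0$ forever. By Lemma 1, $Z_\nu(0)-x_0$ has an exponential tail. Consider the configuration equal to the first copy up to the barriers and to the second copy beyond them. It has the same currents at $x_0$ as the first copy. It differs from the second at no more than $R$ sites, or $k+R$ sites in the branched case. This proves (a).

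For (b), take $\nu=\sup_{t\le0}H(n-1,t)$. Then $Z_\nu(t)\le n-1$ for all $t\le0$, and $n-Z_\nu(0)$ has an exponential tail. Also $Z_\nu(-s)=0$ for all sufficiently large $s$, and for a given $s\ge Cn$ this holds with the stated probability. Agreement up to the barrier is vacuous at that time, and it persists. ∎

**Lemma 3.** *Let $V(t)$ be either the centred entrance current of $\xi^\gamma$, or the difference $D(t)$ between the currents into the two branches of a stationary free-flow system. There is a number $\sigma_V$ such that, uniformly in the lengths, for $t\ge1$ and $p\ge2$,*
$$\big|\,\|V(t)\|_2-\sigma_V\sqrt t\,\big|\le C,\qquad \Big\|\max_{s\le t}|V(s)|\Big\|_p\le C_p\sqrt t . \tag{5}$$
*As the lengths tend to infinity, $\sigma_V^2\to f(\gamma)(1-2\gamma)$ in the first case. In the second case, with $\gamma=\beta$, the numbers $\sigma_V$ converge to a limit $\sigma$, and $\sigma^2/J\to1$ as $\alpha\to0$.*

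*Proof.* For a configuration $\zeta$, let $g(\zeta)=\lim_{t\to\infty}\mathbb E_\zeta V(t)$. This limit exists because the Markov chain is finite and $V$ has mean zero. We claim that $\|g\|_p\le C_p$ in the stationary law.

For $D$, compare $\zeta$ with the configuration $\zeta^0$ obtained by emptying both branches. Symmetry gives $\mathbb E_{\zeta^0}D(t)=0$, and Lemma 2(a) gives $|g(\zeta)|\le2\,\mathbb E[R\mid\zeta]$. For the entrance current, compare with the empty configuration. Lemma 2(a) gives $|g(\zeta)-g(\emptyset)|\le\mathbb E[R\mid\zeta]$, and $\mathbb Eg=0$. This proves the claim.

Now $V(t)+g(\zeta_t)-g(\zeta_0)$ is a martingale with stationary increments. Call its variance rate $\sigma_V^2$. Then (5) follows from Burkholder's inequality at integer times and Poisson bounds in between.

Derrida, Evans and Mallick [14] computed $\lim_t\operatorname{Var}V(t)/t$ for the Bernoulli chain. It tends to $\gamma(1-\gamma)|1-2\gamma|$ as the length grows. This gives the first limit.

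Let $D_\infty$ be the current difference on the infinite tree, started with a Bernoulli trunk of density $\beta$ and empty branches. Bounded speed, Lemma 2 and (5) show that, for each fixed $t$,
$$\limsup\big|\sigma_D\sqrt t-\|D_\infty(t)\|_2\big|\le C$$
as the lengths grow. Hence $\sigma_D$ converges to
$$\sigma=\lim_{t\to\infty}\|D_\infty(t)\|_2/\sqrt t . \tag{6}$$

Finally, write $D(t)=\mathcal M(t)+\int_0^tr(\zeta_s)\,ds$, where $r$ is the difference of the two jump rates. The martingale $\mathcal M$ has variance rate $J+o(1)$. A nonzero $r$ requires two adjacent occupied sites, so $\mathbb P(r\ne0)\le2\beta^2$. The generator maps $g$ to $-r$. The Dynkin martingale of $g$ therefore has variance rate
$$2\,\mathbb E[gr]\le2\|g\|_4\|r\|_{4/3}\le C\beta^{3/2},$$
uniformly for $\beta\le\frac14$. Thus $|\sigma-\sqrt J|\le C\beta^{3/4}$. Since $J\ge\beta/2$, the last assertion follows. ∎

The two coexisting phases are represented by the following reference systems.

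- $\eta_i^-$ occupies the first $\ell$ sites of chain $i$, with entrance rate $\alpha$ and exit rate 1.
- $\eta^+$ occupies chain 3 and the last $\ell$ sites of chains 1 and 2, with entrance rates 1 and exit rate $\beta$.

Wherever they are defined, $\eta_i^-\le\eta\le\eta^+$. Each $\eta_i^-$ is a free-flow system with $\gamma=\alpha$. The holes of $\eta^+$ form a branched free-flow system with $\gamma=\beta$.

We use $\ell=L$ only to bound densities. Otherwise $\ell=\lfloor L/3\rfloor$, so that the three reference systems are independent. Let $A_i$ be the entrance current of $\eta_i^-$. Let $S_i$ and $S$ be the junction currents and exit current of $\eta^+$, and put $D=S_1-S_2$.

**Lemma 4.** *The processes $X_i^L(t)=(A_i-S_i)(tL^2)/L$ converge jointly to the Brownian motions $X_i$ of Theorem 1. Their increments after time $t$ are asymptotically independent of the clocks before time $tL^2$.*

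*Proof.* By Lemmas 1 and 2(b), $S_1+S_2-S=o(L)$ uniformly up to time $TL^2$, with probability tending to one. Lemma 2(b) also shows that $A_i$ and $S$ equal entrance currents of Bernoulli chains throughout this time, except with exponentially small probability. We make this replacement and consider the vector $(A_1-jt,\ A_2-jt,\ S-Jt,\ D)$.

Divide time into blocks of length $L^{7/4}$. In each block, restart the free-flow systems from empty and record the increment of this vector, omitting the first $L^{5/4}$ time units. The recorded vectors are independent and identically distributed.

By Lemma 2 and (5), each recorded vector differs from the stationary increment over its block by $O(L^{5/8})$ in every moment norm. The total error over $O(L^{1/4})$ blocks is $O(L^{7/8})$. The largest oscillation within a block is $o(L)$ by (5).

The covariance matrix of a recorded vector is
$$L^{7/4}\big[\operatorname{diag}(ja,\ ja,\ Jb,\ \sigma^2)+o(1)\big].$$
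The off-diagonal terms vanish by independence and, for $S$ and $D$, by symmetry. The fourth-moment bound in (5) gives Lindeberg's condition. The invariance principle for independent triangular arrays now proves both assertions. ∎

### 2.3. Domain walls at times of order $L$

Define
$$G(y,\tau)=\max_{0\le\rho\le1}\big[\tau f(\rho)-\rho y\big].$$
On the line, (4) implies the variational formula $h(x,t)=\min_y[h(y,s)+W_{y,s}(x,t)]$. Here $W_{y,s}$ is the height started at time $s$ from the step profile $(y-x)^+$. For $t-s\le L$, the probability that $W_{y,s}(x,t)$ differs from $G(x-y,t-s)$ by more than $\varepsilon L$ is exponentially small in $L$ [13, 15].

Consider this estimate, those of Lemmas 1–3, and the Poisson bounds on the clocks. In a time window of length $O(L)$, each fails by more than $\varepsilon L$ with probability smaller than every power of $L$. A union bound and a diagonal argument give events $\Omega_L$, with $\mathbb P(\Omega_L)\to1$, on which all errors are $o(L)$ uniformly over such windows in $[-L^3,L^3]$.

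Choose outcomes in $\Omega_L$ and times $t_L\in[0,TL^2]$. After subtracting constants, the functions $L^{-1}h(\lfloor xL\rfloor,t_L+tL)$ have locally uniform subsequential limits. These are Lipschitz and defined for all real $t$. We call them *Euler limits*, and write $\rho=-\partial_xh$.

By bounded speed, an Euler limit satisfies
$$h(x,t)=\min_y\big[h(y,t-\tau)+G(x-y,\tau)\big]$$
inside each chain for small $\tau$. In particular, $\partial_th=f(\rho)$ almost everywhere. Iterating the formula gives the usual Hopf–Lax minimum over the bottom and sides of a rectangle.

If the current at one end is at most $J<\frac14$, the bottom drops out as it recedes to $-\infty$, because $G(y,\tau)\ge\tau/4-y/2$. Then $h=\min(h_{\rm l},h_{\rm r})$, where
$$h_{\rm l}(x,t)=\inf_{s<t}\big[h(0,s)+G(x,t-s)\big],\qquad h_{\rm r}(x,t)=\inf_{s<t}\big[h(1,s)+G(x-1,t-s)\big]. \tag{7}$$
The density of $h_{\rm l}$ is at most $\frac12$, and that of $h_{\rm r}$ is at least $\frac12$. Suppose the current at the left end is constantly $f(\gamma)$, with $\gamma<\frac12$. Then $h_{\rm l}$ is affine with density $\gamma$. For the same constant current at the right end, $h_{\rm r}$ is affine with density $1-\gamma$.

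We also need one property of the junction. Define a height along chain $i$ followed by chain 3. When a particle arrives from the other chain, raise this height by one at the junction bond and at all upstream bonds. All other changes obey (4). The height therefore dominates the ordinary TASEP height with the same initial data, and the local Hopf–Lax formula holds across the junction with $\ge$.

Suppose that $\rho\ge\frac12$ just before the junction and $\rho\le\frac12$ just after it. Then $h(1+y,t)\ge h(1,t)-y/2$ for small $y$ of either sign. Since $G(-y,\tau)\ge\tau/4+y/2$, we obtain
$$\text{total junction current}\ \ge\tfrac14 . \tag{8}$$

**Proposition 5.** *Every Euler limit of $\eta$ has constant currents $j,j,J$ and the time-independent profile of Theorem 1(a) for some $q\in\mathcal S$. The Euler limits of the reference systems have the same currents. The density of $\eta_i^-$ is $\alpha$. That of $\eta^+$ is $1-\alpha$ in chains 1 and 2, and $1-\beta$ in chain 3.*

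*Proof.* For $\eta_i^-$, and for chain 3 of $\eta^+$, apply Lemmas 1 and 2(b). By (5), $D$ vanishes on the Euler scale, so both junction currents of $\eta^+$ equal $j$. Its density in chains 1 and 2 is at least $1-\beta>\frac12$, by Bernoulli domination of the holes. Formula (7) then forces the density $1-\alpha$.

Comparison with the reference systems gives the following bounds for $\eta$:

- $\alpha\le\rho_i\le1-\alpha$ and $\rho_3\le1-\beta$;
- the entrance currents are at most $j$, and the exit current is at most $J$.

The first bound gives $\partial_th_i=f(\rho_i)\ge j$. Hence each entrance current is exactly $j$, and each junction current is at least $j$. The excess masses $q_1,q_2$ are therefore nonincreasing in time. The excess mass $q_3$ and the total $q_1+q_2+q_3$ are nondecreasing.

These masses are bounded, so they converge as $t\to-\infty$. Translating time to $-\infty$ gives a limit with constant boundary currents $j,j,J$. By (7), each chain of this limit has a single wall, with low density to its left and high density to its right. By (8), a jam in chain 1 or 2 requires chain 3 to be fully jammed. Thus $q(-\infty)\in\mathcal S$.

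If $q_1(-\infty)=q_2(-\infty)=0$, then $q_1$ and $q_2$ remain zero. Otherwise $q_3(-\infty)=b$, so $q_3$ remains equal to $b$. In that case $q_1+q_2$ is nondecreasing, which again forces $q_1$ and $q_2$ to be constant.

The junction currents are therefore exactly $j$. By (7), $\rho_3\in\{\beta\}\cup[\frac12,1-\beta]$ almost everywhere. Hence $f(\rho_3)\ge J$, and the exit current is exactly $J$. All boundary currents are constant, and (7) gives the stated profile. ∎

The outcomes and times defining an Euler limit were arbitrary, so Proposition 5 proves Theorem 1(a).

### 2.4. Motion of the walls on the phase boundary

Let $N_i^{\rm in}$, $N_i$ and $N^{\rm out}$ be the entrance, junction and exit currents of $\eta$. Evaluating at time $tL^2$, set
$$E_i^L=\frac{A_i-N_i^{\rm in}}L,\qquad K_i^L=\frac{N_i-S_i}L,\qquad Y^L=\frac{S-N^{\rm out}}L .$$
The ordering of the systems makes $E_i^L$ and $Y^L$ nondecreasing. Conservation of particles gives (1) up to a uniform $o(1)$ error.

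The next lemma shows that the errors on the Euler scale do not accumulate over times of order $L^2$.

**Lemma 6.** *Fix $\varepsilon>0$. On $\Omega_L$, uniformly over intervals in $[0,T]$:*

- *if $q_i^L\le a-\varepsilon$ throughout the interval, the increment of $E_i^L$ is $o(1)$;*
- *if $q_3^L\ge\varepsilon$ throughout, the increment of $Y^L$ is $o(1)$;*
- *if $q_i^L\ge\varepsilon$ throughout, the increment of $K_i^L$ is at least $-o(1)$.*

*Proof.* For the first statement, put $y=\lfloor\min(\varepsilon,\frac13)L/4\rfloor$. By Proposition 5, both $\eta$ and $\eta_i^-$ have macroscopic density $\alpha$ and current $j$ on the first $2y$ sites. Let $h,h^-$ be their heights and put $d=h^--h$. Then $d$ is nondecreasing in $x$, and $d(y,\cdot)-d(0,\cdot)=o(L)$. The increments of $d(0,\cdot)$ are those of $LE_i^L$.

Fix $\gamma\in(\alpha,\frac12)$ and put $\tau=y/[2(1-\alpha-\gamma)]$. Over a microscopic time $\tau$, the function $d(y,\cdot)$ changes by $o(L)$. It therefore suffices to show that $d(y,t_1)$ cannot exceed the maximum $c$ of $d(y,\cdot)$ on $[t_1-\tau,t_1)$.

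Suppose that it does. On the rectangle $[0,2y]\times[t_1-\tau,t_1]$, compare $h$ with
$$\min(h^--c,\ h^\gamma+c'),$$
where the integer $c'$ makes the two terms equal at $(\lfloor3y/4\rfloor,\,t_1-\tau)$. Throughout the rectangle, $h=h^--c+o(L)$. The second term minus the first equals
$$(\gamma-\alpha)\Big[(1-\alpha-\gamma)(t-t_1+\tau)-x+\tfrac34y\Big]+o(L).$$

On the left side, and on the bottom for $x\le y$, monotonicity of $d$ gives $h\ge h^--c$. This includes the point $(0,t_1)$, because only bond $y$ rings at time $t_1$. On the rest of the bottom and on the right side, the bracket is at most $-y/4$, so $h\ge h^\gamma+c'$.

By comparison, $h$ dominates the minimum throughout the rectangle. At $(y,t_1)$ the bracket is $y/4$, so the minimum is its first term. Hence $d(y,t_1)\le c$, a contradiction.

For the other two statements, apply the same argument to the holes of $\eta$ and $\eta^+$. Their common macroscopic density is $\beta$ near the exit and $\alpha$ near the junction in chain $i$. ∎

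**Tightness.** Consider an interval on which both $X_i^L$ oscillate by at most $\delta<a/2$. We suppress the superscript $L$ and errors of size $O(\varepsilon)+o(1)$, and write $u=q_1+q_2+q_3$.

By Lemma 6, $q_i-X_i$ cannot increase while $q_i\ge\varepsilon$. So $q_i$ rises by at most $\delta$ on any subinterval. Likewise $u$ rises by at most $2\delta$.

It follows that $q_i$ stays above $\varepsilon$ between its first and last visits to $(a-\varepsilon,\infty)$. There $E_i$ grows by at most $\delta$, by (1) and the third part of Lemma 6. Before and after, its growth is negligible. Hence $u$ falls by at most $4\delta$.

On $\mathcal S$ we have $q_3=\min(u,b)$ and $q_1+q_2=(u-b)^+$. Combined with the bounds on the rise of each $q_i$, this shows that all terms of (1) oscillate by at most $C\delta$.

By Lemma 4, the processes are therefore jointly tight, with continuous limits. By Lemma 6, every limit solves (1) with the stated conditions. In each limit $q$ is stationary, and $X$ is a Brownian motion in the filtration generated by all the processes.

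**Pathwise uniqueness.** Let $q,q'$ solve (1) with the same $X$ and the same initial point. Put $\Delta_k=q_k-q_k'$ and $\Delta=\Delta_1+\Delta_2+\Delta_3$. Two observations follow from (1).

(i) $\Delta_1$ is nonincreasing while $\Delta_1>0$ and $q_2'>0$. Indeed, $E_1'$ is constant and $K_1$ is nondecreasing. Also $K_1'$ is nonincreasing, since $K_1'+K_2'$ is constant and $K_2'$ is nondecreasing. The same holds with the indices exchanged.

(ii) $\Delta$ is nonincreasing while $\Delta>0$ and $q_1',q_2'<a$. Indeed, $Y$, $E_1'$ and $E_2'$ are then constant.

Let $U=\max(0,\Delta_1,\Delta_2,\Delta)$, and consider a time when $U>0$. If $\Delta_i>0$, then $q_3=b$ and so $\Delta_3\ge0$. Thus $\Delta_1$ and $\Delta_2$ cannot both be maximal.

Where $\Delta_1$ is the strict maximum, we have $\Delta_2<0$, and (i) applies. Where $\Delta$ is the strict maximum, either $q_3'<b$ or both $\Delta_i$ are positive, and (ii) applies.

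At a tie $\Delta_1=\Delta$, we have $q_1'<a$, and either $q_2'>0$ or $q_2'<a$. One of the two functions is therefore nonincreasing in a whole neighbourhood of this time. The other is nonincreasing wherever it is the larger, so their maximum is nonincreasing.

Thus $U$ is locally nonincreasing wherever it is positive, and $U\equiv0$. Exchanging $q$ and $q'$ gives $q=q'$.

Theorem 1(b) now follows once we show that the law of $q(0)$ is the same for every stationary solution.

### 2.5. The stationary distribution

Let $\mu$ be the law of $q(0)$ for any stationary solution. The total
$$u=u(0)+X_1+X_2-E_1-E_2+Y$$
is a semimartingale with nondegenerate quadratic variation, so its stationary law has no atoms. The process $Y$ grows only at $u=0$, and the $E_i$ grow only when $u\ge a+b$.

Apply Itô's formula to $\psi(u)$, where $\psi''$ is supported in $(0,a+b)$ and $\psi'=0$ above $a+b$. Taking expectations shows that $u$ has constant density
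$$m=2\,\mathbb EY(1)/v_+^2\qquad\text{on }(0,a+b). \tag{9}$$
We will identify this $m$ with the constant in (2).

On the square, away from the origin, $K_1+K_2$ is constant and at least one $K_i$ is locally monotone. So $q_1,q_2$ are locally semimartingales there, and $\mu$ gives no mass to the boundary of the square.

In the coordinate $z=q_1e^{\mathrm i\theta}+q_2e^{-\mathrm i\theta}$, the free motion is an isotropic Brownian motion with variance rate $v^2=v_+^2\cos^2\theta$ in each direction. Reflection is vertical on the two sides that meet at $0$. Its direction is $-e^{\mathrm i\theta}$ on the side $q_1=a$, and $-e^{-\mathrm i\theta}$ on the side $q_2=a$. The corners $0$, $ae^{\pm\mathrm i\theta}$ and $2a\cos\theta$ correspond to $w=0$, $\pm\mathrm i$ and $\infty$.

**A test function.** Let $\varphi$ be smooth and compactly supported inside the rhombus. Writing $\omega=w(z')$, define
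$$k(w,\omega)=\frac1{\Phi(w)}\left[\frac{\Phi(\omega)}{w-\omega}+\frac{\overline{\Phi(\omega)}}{w+\bar\omega}-\frac{2\operatorname{Re}\Phi(\omega)}w\right],$$
$$F(z)=\int\varphi(z')\,\operatorname{Re}\!\int_0^{w(z)}k(s,\omega)\,ds\;dA(z').$$
The only pole of $k$ in the open right half-plane is at $\omega$, and it has residue 1. Hence $F$ is single-valued and $\nabla^2F=2\pi\varphi$. Differentiation gives
$$F_x-\mathrm iF_y=\frac{(1+w^2)^{(1-\lambda)/2}}{\kappa}\int\varphi(z')\left[\frac{\omega\Phi(\omega)}{w-\omega}-\frac{\overline{\omega\Phi(\omega)}}{w+\bar\omega}\right]dA(z').$$

For imaginary $w$ the bracket is real. The prefactor is real for $|w|<1$. On the two remaining sides its argument is $\pm(\pi/2-\theta)$. So the derivative of $F$ in the direction of reflection vanishes on every side.

The gradient extends continuously to the closed rhombus. It vanishes at $w=\pm\mathrm i$ and at $w=\infty$, where the bracket is $O(1/w)$. Near the origin,
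$$\nabla F=(c,0)+O(|z|^{1/\lambda}),\qquad c=-\frac2\kappa\int\varphi\operatorname{Re}\Phi\,dA .$$

Put $x=(u-b)\cos\theta$, which equals $\operatorname{Re}z$ on the square. Let $\psi$ be a smooth cutoff equal to 0 below 1 and to 1 above 2. Define
$$F_\varepsilon=cx+(F-cx)\,\psi(x/\varepsilon),$$
which equals $cx$ on the segment.

Since reflection near the origin is vertical, $F_\varepsilon$ still satisfies all the boundary conditions for small $\varepsilon$. Its Laplacian differs from $2\pi\varphi$ by $O(\varepsilon^{1/\lambda-1})$, which tends to zero because $\lambda<1$.

Itô's formula applies to $F_\varepsilon$. Near the origin and on the segment, it is affine in the semimartingale $u$. Elsewhere $z$ is locally a semimartingale. To handle the other corners, compose $F$ with contractions of the rhombus towards its centre. The resulting functions are smooth up to the boundary, and their gradients and Laplacians converge uniformly.

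Taking expectations and letting $\varepsilon\to0$ gives
$$\pi v^2\int\varphi\,d\mu+c\cos\theta\;\mathbb EY(1)=0 .$$
By (9), $\mu$ has density $m\operatorname{Re}\Phi/(\pi\kappa\cos\theta)$ on the rhombus. Since $dA=\sin2\theta\,dq_1dq_2$, this is (3).

**Normalization.** Let $\Psi$ be a primitive of $\Phi\,dz$ that is real on the real axis. Then
$$d\Psi=\kappa\,(1+w^2)^{(\lambda-1)/2}\,\frac{dw}w . \tag{10}$$
The integral of $\operatorname{Re}\Phi$ along a vertical chord equals $2\operatorname{Im}\Psi$ at its upper end. On the side $q_2=0$ this is $\pi\kappa$, in agreement with (9).

Parametrize the side $q_1=a$ by $w=\mathrm i/\sqrt r$, with $0<r<1$, and let $I_r$ be the regularized incomplete beta function. Integration along this side gives
$$2\operatorname{Im}\Psi=\pi\kappa\,I_r\!\left(\tfrac{1-\lambda}2,\tfrac{1+\lambda}2\right),\qquad q_2=a\left[1-I_r\!\left(\tfrac\lambda2,1-\lambda\right)\right].$$
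Hence $\mu(u>a+b)=ma\chi$, where
$$\chi=\int_0^1I_r\!\left(\tfrac{1-\lambda}2,\tfrac{1+\lambda}2\right)\,dI_r\!\left(\tfrac\lambda2,1-\lambda\right). \tag{11}$$

To evaluate (11), insert the expansion
$$I_r(s,1-s)=\frac{r^s(1-r)^{1-s}}{\Gamma(1-s)}\sum_{n\ge0}\frac{n!\,r^n}{\Gamma(n+1+s)} .$$
Termwise integration and the duplication formula give
$$\chi=\frac{2^\lambda\sin\pi\lambda}\pi\sum_{n\ge0}B(2n+1,\,2-\lambda)=\frac{2^\lambda\sin\pi\lambda}\pi\int_0^1\frac{(1-t)^{-\lambda}}{1+t}\,dt .$$
Substituting $r=(1-t)/2$ gives the expression for $\chi$ in (2). The total mass is $m(a+b)+ma\chi=1$, which gives the expression for $m$. This completes the proofs of Theorems 1 and 2. ∎

## 3. Density profiles and discussion

We first find the marginal density $n(q)$ of $q_1$ on $(0,a)$. Integrating (3) over $q_2$ gives
$$n(q)=\frac{2m\sin\theta}{\pi\kappa}\operatorname{Re}\Big(e^{\mathrm i\theta}\big[\Psi(qe^{\mathrm i\theta}+ae^{-\mathrm i\theta})-\Psi(qe^{\mathrm i\theta})\big]\Big).$$
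By (10), $e^{\mathrm i\theta}d\Psi$ is imaginary along the side $q_2=a$, so the first term contributes a constant. Along the side $q_2=0$, the differential $d\Psi$ is real. Along the side $q_1=a$, the total increment of $\Psi$ is $\pi\kappa e^{\mathrm i(\theta-\pi/2)}/(2\cos\theta)$. Therefore
$$n(q)=m\left[2\sin^2\theta+\frac{\sin2\theta}\pi\int_y^1(1-s^2)^{(\lambda-1)/2}\,\frac{ds}s\right],\qquad q=a\,I_{y^2}\!\left(\tfrac\lambda2,1-\lambda\right). \tag{12}$$

Averaging the profiles of Theorem 1(a) gives the following.

**Corollary.** *The stationary mean densities, averaged over any macroscopic interval, converge to the corresponding averages of*
$$\rho_1(x)=\rho_2(x)=\alpha+a\int_{a(1-x)}^an(q)\,dq,\qquad \rho_3(x)=1-\beta-mb^2(1-x). \tag{13}$$
*The limiting probability that the wall lies in the outgoing chain is*
$$P_3=\frac b{b+a(1+\chi)} . \tag{14}$$

In the present notation, the theory of [6] predicts
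$$P_3=\frac b{b+2a},\qquad\rho_1(x)=\alpha+\frac{2a^2x}{b+2a},\qquad\rho_3(x)=1-\beta-\frac{b^2(1-x)}{b+2a} .$$
These expressions are the formal limit $\lambda\to1$ of (12)–(14). That limit corresponds to $v_-=0$, so that the incoming walls have no relative motion. It is never reached, because the independent noise at the two entrances already gives $v_-^2\ge Ja$. The exact answer differs in three ways.

**The incoming profiles are not linear.** By (12), $n$ is strictly decreasing, so $\rho_1$ is strictly convex at every point of the coexistence line. Since $y$ is of order $q^{1/\lambda}$ for small $q$,
$$\rho_1'(x)\sim ma^2\,\frac{\sin2\theta}{2\theta}\,\ln\frac1{1-x}\qquad(x\to1).$$
This singularity is on the macroscopic scale and survives the limit $L\to\infty$.

**The wall is in the outgoing chain more often than predicted.** Formula (11) is the probability that one beta variable is smaller than another, independent one. As $\lambda$ grows, the first decreases and the second increases in stochastic order, so $\chi$ increases. Since $b<a$, we have $\tan^2\theta\le(a+b)/a<2$. Evaluating (2) at $\tan^2\theta=2$ gives $\chi<0.71$. Thus, whatever the value of $\sigma$,
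$$\frac b{b+1.71\,a}<P_3<\frac b{b+a} .$$
The slope $bP_3$ of the outgoing profile is correspondingly larger than predicted. The reason is that one entrance can be jammed while the other chain still has room. Input is then lost before the system is full.

**The discrepancy persists at small rates.** As $\alpha\to0$, Lemma 3 gives $\lambda\to\frac12$, and no undetermined constant remains:
$$\chi\to\frac2\pi\ln(1+\sqrt2),\qquad P_3\to\frac1{2+\frac2\pi\ln(1+\sqrt2)}\approx0.390 .$$
The prediction of [6] in this limit is $1/3$.

The curvature in (13) is consistent with the departure from linearity reported in [6]. We make no quantitative comparison with those data, which were taken at $L=100$ and slightly off the coexistence line.

## 4. Summary and conclusions

We have derived the motion and the joint stationary distribution of the domain walls for TASEP with a merging junction, along the whole low-density/high-density coexistence line. There is either one wall in the outgoing chain or a wall in each incoming chain. In the second case the pair performs a two-dimensional Brownian motion with oblique reflection. Its stationary density is (3), and the resulting profiles (13) replace the linear profiles of domain-wall theory.

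The microscopic structure of the junction enters only through the coefficient $\sigma$ in (6), which measures fluctuations in how two jammed chains share the current. We have proved that this coefficient exists and found its behaviour at small rates, but we have no closed expression for it at general $\alpha$. The convexity of the incoming profiles, their logarithmic singularity and the bounds on $P_3$ do not depend on its value.

Two extensions remain open. On the boundary with the maximal-current phase, the outgoing density is $\frac12$, and the barrier argument of Lemma 2 does not apply. With three or more incoming chains, we expect a similar diffusion in higher dimension, but its stationary law would not be accessible by a conformal map.
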